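\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Lieb--Thirring bounds]{A direct proof of Lieb--Thirring bounds\\ for complex Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Golinskii--Kupin bounds for the
eigenvalues of a complex Jacobi matrix. It rests on the Cauchy--Schwarz
inequality for the columns of an orthogonal projection, and uses no
self-adjoint spectral theory.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{gk}, Golinskii--Kupin prove a ``small coupling'' and a ``large
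coupling'' Lieb--Thirring bound for complex Jacobi matrices, following the work
of Frank--Laptev--Lieb--Seiringer \cite{flls} on Schr\"odinger operators. They
compare the eigenvalues of a matrix with those of its real part, by means of a
Schur basis, the variational principle and Weyl's majorization lemma. They then
quote the self-adjoint bounds of Hundertmark--Simon \cite{hs}, which rest on the
Birman--Schwinger principle and a monotonicity theorem for sums of eigenvalues.

Both stages were later shortened. Bruneau--Ouhabaz \cite{bo} derive the
comparison from Ky Fan's principle. Sahovic \cite{sa} obtains the self-adjoint
small coupling bound by the method of Eden--Foias \cite{ef}: he passes from a
discrete Agmon inequality to a Sobolev inequality for orthonormal systems, then
to discrete Schr\"odinger operators, and then, by operator monotonicity, to
Jacobi matrices. Hansmann \cite{ha} gets large coupling bounds from an estimate
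in Schatten classes. Together, these papers give the shortest earlier route that
we know.

We dispense with the comparison and with the self-adjoint problem. A finite sum
of eigenvalues is the trace over an invariant subspace. For a Jacobi matrix,
this trace involves only the three central diagonals of the orthogonal
projection onto the subspace. One application of the Cauchy--Schwarz inequality
bounds the outer diagonals in terms of the middle one. This settles both bounds,
at both ends of the spectrum, for the first moment, and an integration gives the
higher moments.

To state the result, let
\begin{equation}\label{e1}
J=\begin{bmatrix}
b_1&a_1&0&\ldots\\
a_1&b_2&a_2&\ldots\\
0&a_2&b_3&\ldots\\
\vdots&\vdots&\vdots&\ddots
\end{bmatrix}
\end{equation}
act on $\ell^2(\bn)$, where $\{a_k\}$, $\{b_k\}$ are bounded complex sequences.
The assumption $a_k\to1$, $b_k\to0$ of \cite{gk} will not be needed. Sums over
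$\lambda$ run over the eigenvalues of $J$, each repeated according to its
algebraic multiplicity, that is, the dimension of the root subspace
$\bigcup_n\ker(J-\lambda)^n$. We write $x_\pm=\max\{\pm x,0\}$.

\begin{theorem}[{\cite[Theorem 0.1]{gk}}]\label{t1}
For $p\ge1$,
\begin{align}
\sum_\lambda(\re\lambda-2)_+^p&+\sum_\lambda(\re\lambda+2)_-^p\label{e2}\\
&\le c_p\sum_{k=1}^\infty\bigl(|\re b_k|^{p+1/2}+4|\re a_k-1|^{p+1/2}\bigr),\notag\\
\sum_\lambda(\re\lambda-2)_+^p&+\sum_\lambda(\re\lambda+2)_-^p\label{e3}\\
&\le 3^{p-1}\sum_{k=1}^\infty\bigl(|\re b_k|^{p}+4|\re a_k-1|^{p}\bigr),\notag
\end{align}
where
\[
c_p=\frac12\,3^{p-1/2}\,\frac{\Gamma(p+1)}{\Gamma(p+3/2)}\,\frac{\Gamma(2)}{\Gamma(3/2)}.
\]
\end{theorem}

The proof gives slightly more, see Theorem \ref{t2}: $c_p$ may be multiplied by
$\pi/(2\sqrt3)<1$, and $|\re a_k-1|$ may be replaced by $(|\re a_k|-1)_+$. For
self-adjoint matrices, the first refinement is due to \cite{sa} and the second
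to \cite[Section 3]{hs}; see also \cite{lls}. Our contribution is thus the
proof, not the estimates.

Several ideas in it are borrowed. Working with the columns of the projection is
the device of Eden--Foias, and Lemma \ref{l1} is a sharpened form of the discrete
Sobolev inequality of \cite{sa}, proved here without the Agmon inequality.
Moving $a_k-1$ to the diagonal comes from \cite{hs}. The passage to invariant
subspaces and the rotation in Section \ref{s2} are used in \cite{flls,gk,bo}.
The integration is that of Aizenman--Lieb \cite{al}. No result of these papers is
assumed below.

Section \ref{s1} contains the whole proof of Theorem \ref{t1}. In Section
\ref{s2} we deduce its more general versions, for half-planes and angles. The
multidimensional matrices of \cite[Section 2]{gk} are not considered.

\section{Lieb--Thirring bounds for the real parts of eigenvalues}\label{s1}

Let $P=(P_{km})$ be an orthogonal projection of finite rank in $\ell^2(\bn)$, and
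put $\rho_k=P_{kk}$. Since $P=PP^*=P^*P$,
\begin{equation}\label{e4}
P_{k,k+1}=\sum_m P_{km}\overline{P_{k+1,m}},\qquad \sum_k|P_{km}|^2=\rho_m.
\end{equation}
In particular, $0\le\rho_k\le1$ and $2|P_{k,k+1}|\le\rho_k+\rho_{k+1}$.

\begin{lemma}\label{l1}
We have
\[
2\sum_k|P_{k,k+1}|\le2\sum_m\rho_m\sqrt{1-\rho_m^2}\le\sum_m(2\rho_m-\rho_m^3).
\]
\end{lemma}

\begin{proof}
Fix $m$ and put $x_k=|P_{km}|$, so that $x_m=\rho_m$ and $\sum_kx_k^2=\rho_m$.
For $k\ne m$, let $k'$ be the neighbour of $k$ in the direction of $m$. The pairs
$\{k,k'\}$ list every pair of consecutive indices once. The map $k\mapsto k'$
takes the value $m$ at most twice, and any other value at most once. Hence, by
the Cauchy--Schwarz inequality,
\[
\sum_kx_kx_{k+1}=\sum_{k\ne m}x_kx_{k'}
\le(\rho_m-\rho_m^2)^{1/2}(\rho_m+\rho_m^2)^{1/2}=\rho_m\sqrt{1-\rho_m^2}.
\]
Sum over $m$ and use the first identity in \eqref{e4}. The second inequality of
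the lemma is $2\sqrt{1-\rho^2}\le2-\rho^2$.
\end{proof}

We set $w_0=0$ and, for $k\ge1$,
\[
w_k=(|\re a_k|-1)_+,\qquad v_k^\pm=\pm\re b_k+w_{k-1}+w_k.
\]
To treat \eqref{e2} and \eqref{e3} together, let $\delta\in\{0,1/2\}$, and put
$\kappa_0=1$, $\kappa_{1/2}=2/(3\sqrt3)$. Then
\begin{equation}\label{e5}
t\rho-\rho^3\le\kappa_\delta\,t_+^{1+\delta},\qquad t\in\br,\quad 0\le\rho\le1.
\end{equation}
This is clear for $\delta=0$. For $\delta=1/2$, the maximum of the left side over
$\rho\ge0$ is attained at $\rho=(t_+/3)^{1/2}$ and equals the right side.

\begin{lemma}\label{l2}
For $s\ge0$ and either choice of sign,
\begin{equation}\label{e6}
\sum_\lambda(\pm\re\lambda-2-s)_+\le\kappa_\delta\sum_k(v_k^\pm-s)_+^{1+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be an invariant subspace of $J$ of finite dimension $n$, and let
$\lambda_1,\dots,\lambda_n$ be the eigenvalues of $J|_M$. Take any orthonormal
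basis $\{u_j\}$ of $M$. The orthogonal projection onto $M$ has entries
$P_{km}=\sum_ju_j(k)\overline{u_j(m)}$, so $\sum_k\rho_k=n$, and the trace of
$J|_M$ is
\[
\sum_{j=1}^n\lambda_j=\sum_{j=1}^n(Ju_j,u_j)
=\sum_k\bigl(b_k\rho_k+2a_k\re P_{k,k+1}\bigr).
\]
The series converges absolutely. Since $|\re a_k|\le w_k+1$, Lemma \ref{l1} gives
\begin{align*}
\pm\sum_{j=1}^n\re\lambda_j
&\le\sum_k\bigl(\pm\rho_k\re b_k+w_k(\rho_k+\rho_{k+1})+2|P_{k,k+1}|\bigr)\\
&\le\sum_k\bigl((v_k^\pm+2)\rho_k-\rho_k^3\bigr).
\end{align*}
Subtracting $(2+s)n=(2+s)\sum_k\rho_k$ and using \eqref{e5}, we get
\[
\sum_{j=1}^n(\pm\re\lambda_j-2-s)
\le\sum_k\bigl((v_k^\pm-s)\rho_k-\rho_k^3\bigr)
\le\kappa_\delta\sum_k(v_k^\pm-s)_+^{1+\delta}.
\]
Any finite set of root vectors with eigenvalues in the half-plane
$\pm\re\lambda>2+s$ generates a finite-dimensional invariant subspace $M$, and all
eigenvalues of $J|_M$ lie in that half-plane. The supremum over these $M$ gives
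\eqref{e6}.
\end{proof}

\begin{theorem}\label{t2}
Let $p\ge1$, and let $q=p$ or $q=p+1/2$. For either choice of sign,
\begin{equation}\label{e7}
\sum_\lambda(\re\lambda\mp2)_\pm^p\le K_{p,q}\sum_k\bigl((\re b_k)_\pm^q+2w_k^q\bigr),
\end{equation}
where $K_{p,p}=3^{p-1}$ and $K_{p,p+1/2}=\dfrac{\pi}{2\sqrt3}\,c_p$.
\end{theorem}

\begin{proof}
Write $q=p+\delta$ and $B_\delta=\Gamma(p+1)\Gamma(2+\delta)/\Gamma(p+1+\delta)$,
so that $B_0=1$. For $p>1$, Euler's beta integral reads
\[
p(p-1)\int_0^\infty(t-s)_+^{1+\delta}\,s^{p-2}\,ds=B_\delta\,t_+^{p+\delta},
\qquad t\in\br.
\]
Integrating \eqref{e6} against $p(p-1)s^{p-2}\,ds$ therefore yields
\[
\sum_\lambda(\pm\re\lambda-2)_+^p\le\kappa_\delta B_\delta\sum_k(v_k^\pm)_+^q.
\]
For $p=1$ this is \eqref{e6} with $s=0$. By convexity,
\[
(v_k^\pm)_+^q\le3^{q-1}\bigl((\re b_k)_\pm^q+w_{k-1}^q+w_k^q\bigr),
\]
and \eqref{e7} follows with $K_{p,q}=3^{q-1}\kappa_\delta B_\delta$. This is
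$3^{p-1}$ for $\delta=0$. For $\delta=1/2$ it is
\[
3^{p-1}\,\frac{\sqrt\pi}{2}\,\frac{\Gamma(p+1)}{\Gamma(p+3/2)}
=\frac{\pi}{2\sqrt3}\,c_p.\qedhere
\]
\end{proof}

Theorem \ref{t1} is the sum of the two inequalities \eqref{e7}, because
$w_k\le|\re a_k-1|$ and $\pi<2\sqrt3$.

\section{Lieb--Thirring bounds in half-planes and angles}\label{s2}

We keep $p$, $q$ and $K_{p,q}$ as in Theorem \ref{t2}, and put, for
$\alpha\in\br$,
\[
S_q(\alpha)=\sum_k\bigl(|\re b_k+\alpha\im b_k|^q+4|\re a_k-1+\alpha\im a_k|^q\bigr).
\]
The next statement contains Theorems 1.3 and 1.4 of \cite{gk}.

\begin{theorem}\label{t3}
For $\alpha\in\br$,
\begin{align}
\sum_\pm\sum_\lambda(\re\lambda\mp2+\alpha\im\lambda)_\pm^p
&\le K_{p,q}\,S_q(\alpha),\label{e8}\\
\sum_\pm\sum_\lambda(\re\lambda\mp2\pm\alpha|\im\lambda|)_\pm^p
&\le K_{p,q}\bigl(S_q(\alpha)+S_q(-\alpha)\bigr).\label{e9}
\end{align}
\end{theorem}

\begin{proof}
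The matrix $(1-i\alpha)J$ is again of the form \eqref{e1}, and
$\re((1-i\alpha)z)=\re z+\alpha\im z$. Applying Theorem \ref{t2} to it and adding
the two inequalities, we get \eqref{e8}. Each term on the left of \eqref{e9}
occurs in \eqref{e8}, written either for $\alpha$ or for $-\alpha$.
\end{proof}

For $0\le\theta<\pi/2$, consider the angles
\[
\Psi^\pm=\{\lambda\in\bc:\ \pm\re\lambda-2+|\im\lambda|\tan\theta>0\}.
\]

\begin{theorem}\label{t4}
We have
\[
\sum_\pm\sum_{\lambda\in\Psi^\pm}|\lambda\mp2|^p
\le2^{1+q/2}(1+2\tan\theta)^qK_{p,q}\sum_k\bigl(|b_k|^q+4|a_k-1|^q\bigr).
\]
\end{theorem}

\begin{proof}
As in \cite{gk}, take $\alpha=1+2\tan\theta$. For $\lambda\in\Psi^\pm$, put
$x=\pm\re\lambda-2$ and $y=|\im\lambda|$. Then $x_-\le y\tan\theta$, so
\[
|\lambda\mp2|\le|x|+y=x+2x_-+y\le x+\alpha y.
\]
It remains to apply \eqref{e9} and the inequality
$|\re z\pm\alpha\im z|\le\sqrt2\,\alpha|z|$, valid for $\alpha\ge1$.
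\end{proof}

This gives Theorem 1.5 of \cite{gk}. For $q=p$, the arXiv version of that paper
has the exponent $p/2$ on $1+2\tan\theta$. We take this for a misprint, since the
argument given there also produces the exponent $p$.

\begin{thebibliography}{9}

\bibitem{al} M. Aizenman, E. H. Lieb, \emph{On semi-classical bounds for
eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66} (1978),
427--429.

\bibitem{bo} V. Bruneau, E. M. Ouhabaz, \emph{Lieb--Thirring estimates for non
self-adjoint Schr\"odinger operators}, J. Math. Phys. \textbf{49} (2008), 093504;
arXiv:0806.1393.

\bibitem{ef} A. Eden, C. Foias, \emph{A simple proof of the generalized
Lieb--Thirring inequalities in one-space dimension}, J. Math. Anal. Appl.
\textbf{162} (1991), 250--254.

\bibitem{flls} R. L. Frank, A. Laptev, E. H. Lieb, R. Seiringer,
\emph{Lieb--Thirring inequalities for Schr\"odinger operators with complex-valued
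potentials}, Lett. Math. Phys. \textbf{77} (2006), 309--316.

\bibitem{gk} L. Golinskii, S. Kupin, \emph{Lieb--Thirring bounds for complex
Jacobi matrices}, Lett. Math. Phys. \textbf{82} (2007), 79--90; arXiv:0706.3716.
Theorem numbers refer to the arXiv version.

\bibitem{ha} M. Hansmann, \emph{An eigenvalue estimate and its application to
non-selfadjoint Jacobi and Schr\"odinger operators}, Lett. Math. Phys.
\textbf{98} (2011), 79--95; arXiv:1006.5308.

\bibitem{hs} D. Hundertmark, B. Simon, \emph{Lieb--Thirring inequalities for
Jacobi matrices}, J. Approx. Theory \textbf{118} (2002), 106--130.

\bibitem{lls} A. Laptev, M. Loss, L. Schimmer, \emph{On a conjecture by
Hundertmark and Simon}, Ann. Henri Poincar\'e \textbf{23} (2022), 4057--4067.

\bibitem{sa} A. Sahovic, \emph{New constants in discrete Lieb--Thirring
inequalities for Jacobi matrices}, J. Math. Sci. \textbf{166} (2010), 319--327;
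arXiv:1312.1907.

\end{thebibliography}

\end{document}
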